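\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{A Fixed-Depth Optical Simulation of Two-Particle Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light on a 2D lattice can mimic two interacting quantum walkers, but existing simulators send it through lossy elements once per step. The known ways to compress a walk require translation invariance, which a distance-dependent interaction destroys. We prove that any number $n$ of steps of two walkers with a contact interaction can be performed exactly by six Fourier transforms and five masks, with a transmission independent of $n$. In a time-multiplexed loop the same evolution takes $4\log_2 n+O(1)$ round trips instead of $n$, within a factor of two of optimal. Both networks can be made deterministic at a constant overhead. For interactions of arbitrary strength and range, $O(\log^4 n)$ round trips suffice at inverse-polynomial error. The networks implement the evolution operator itself, so they accept unknown input states.
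\end{abstract}
\maketitle

Interacting quantum walks are among the simplest models of scattering, entanglement generation and molecular binding \cite{Ahlbrecht,Bisio}. They are also accessible to linear optics, because two particles on a line have the same configuration space as one particle in a plane. Schreiber \textit{et al.} used this correspondence in a time-multiplexed fiber network \cite{Schreiber}. They reached 12 steps with position-independent coins and seven steps with a contact interaction, and identified loss as the main obstacle to going further. Each step takes one round trip, so an efficiency $\eta$ per round trip leaves a signal $\eta^n$ after $n$ steps. Later fiber networks reached 25 steps in two dimensions \cite{Chen}, with the same scaling.

For translation-invariant walks this obstacle has been removed. Their evolution is diagonal in momentum, so any number of steps can be compressed into three patterned wave plates. This has been demonstrated in one \cite{DiColandrea} and two dimensions \cite{Ammendola}, and with programmable modulators \cite{Programmable}. Refs.~\cite{DiColandrea,Ammendola} leave walks without translation invariance to future work. A contact interaction is such a case, since it is a line defect of the 2D lattice. Universal processors do not help. On $M$ modes they use of order $M$ round trips \cite{Basani} or masks \cite{Pastor}, and here $M$ is of order $n^2$. To our knowledge, the best previous depth for the interacting evolution was linear in $n$.

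Here we reduce this depth to a constant in Fourier optics and to a logarithm in a time-multiplexed loop. We also show that a polylogarithmic depth suffices for every interaction that depends only on the separation of the particles. The work is theoretical: we give constructions and proofs, and report no experiment.

The basis states of the walk are $\ket{x_1,x_2,c_1,c_2}$, with positions $x_i$ and coins $c_i=\pm1$. One step is $\hat U=\hat S\hat C$, where $\hat C$ acts on the two coins and $\hat S$ moves $x_i$ to $x_i+c_i$. We take the initial positions to be even; the other three parity classes evolve independently and are treated in the same way. After $t$ steps we write $x_i=2u_i-t$, and set $r=u_1-u_2$ and $y=u_2$. In these coordinates
\begin{equation}
\hat S:\quad r\to r+\tfrac{c_1-c_2}{2},\qquad y\to y+\tfrac{1+c_2}{2}.
\end{equation}
The coin is a matrix $C_r\in U(4)$ that depends on the separation $r$. We say that the interaction has \emph{range} $R$ if $C_r=C_\infty$ for all $|r|>R$, where $C_\infty$ commutes with the exchange of the two coins. The coins at $|r|\le R$ are arbitrary. The molecule-forming walk of Ref.~\cite{Schreiber} has $R=0$, with $C_\infty=H\otimes H$ and $C_0=(H\otimes H)C_Z$. Here $H$ is the Hadamard gate and $C_Z$ the controlled phase gate.

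The input may be any state $\psi$ in the window $0\le u_1,u_2<w$. A localized start corresponds to $w=1$. We define
\begin{equation}
\ell=\lceil\log_2(n+w)\rceil,\qquad L=2^\ell .
\end{equation}
For $n$ steps the walk stays within the $8L^2$ \emph{signal modes} with $-L\le r<L$ and $0\le y<L$. A network \emph{performs $n$ steps with transmission $T$} if every such $\psi$ produces $\sqrt T\,\hat U^n\psi$ in the signal modes. Thus $T$ measures the light discarded by design, and component losses come on top of it. Scalings quoted in terms of $n$ alone assume $w=O(n)$.

We consider two idealized platforms. In \emph{Fourier optics}, each of several beams carries a copy of the $(r,y)$ lattice. A Fourier stage applies to each beam a discrete Fourier transform along one axis, its inverse, or the identity. A mask mixes the beams at each site by a site-dependent matrix of norm at most one. In the \emph{loop}, time bins are labeled by binary numbers. A round trip selects one bit and applies an individually chosen $U(2)$ operation to each pair of bins that differ only in that bit. This requires a fast interferometer and switchable delays of $2^j$ bins, as in the architecture of Ref.~\cite{Basani} [App.~1].

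\medskip
\noindent\textbf{Result 1.} \textit{For any interaction of range $R=0$ and any $n$ and $w$, the $n$ steps can be performed exactly}
\begin{enumerate}
\item[(a)] \textit{by six Fourier stages and five masks on 16 beams, with $T=1/157$;}
\item[(b)] \textit{by $4\ell+37$ round trips on $64L^2$ time bins, with $T=1/25$;}
\item[(c)] \textit{with $T=1$, by 86 Fourier stages and the masks between them, or by $20\ell+333$ round trips.}
\end{enumerate}
\textit{For general $R$, part (a) holds with $16+8R$ beams and $T=1/(157+160R)$. Part (b) holds with $4\ell+O(R+1)$ round trips, $O((R+1)L^2)$ bins and $T=1/(25+20R)$. Reaching $T=1$ multiplies the depth by $O(\sqrt{R+1})$.}
\medskip

The construction is a method of images [App.~2]. Outside the interaction region, the scattered wave depends only on the \emph{sum} of the initial and final distances from that region, as it does for a delta potential in the continuum \cite{Gaveau}. It is therefore a convolution of the mirrored input, which a mask in the Fourier plane can perform. Matrices of this Hankel form have been embedded in quantum circuits before, with a success probability that depends on their entries \cite{Hankel}. The difficulty is to keep the transmission from vanishing as $n$ grows, even when there are weakly bound molecules or narrow resonances. We achieve this with two tools from harmonic analysis: Nehari's theorem \cite{Nehari}, and Nazarov's construction of bounded functions with large Fourier coefficients \cite{Nazarov}.

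For a localized input, 1023 steps of the interacting walk of Ref.~\cite{Schreiber} now take 77 round trips. With a fixed efficiency $\eta$ per round trip, the signal changes from $\eta^n$ to
\begin{equation}
\frac{\eta^{37}}{25}\,L^{-4\log_2(1/\eta)},
\label{power}
\end{equation}
a power law in $n$. In Fourier optics the number of lossy elements does not grow at all. The other walks of Ref.~\cite{Schreiber} have position-independent coins and need only one mask in momentum space, as in Ref.~\cite{Ammendola}.

The method of images fails for Coulomb, confining or random interactions. These walks can still be compressed.

\medskip
\noindent\textbf{Result 2.} \textit{Let the coins $C_r\in U(4)$ be arbitrary, with no assumption on range, symmetry or smoothness, and let $0<\varepsilon<1$. Then $n$ steps can be performed with $T=1$, up to an error $\varepsilon$ in operator norm, by $O(\ell^2\log^2(L/\varepsilon))$ round trips on the signal modes alone.}
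\medskip

The proof turns the divide-and-conquer method for eigenvalue problems \cite{DC} into a network of beam splitters [App.~3]. It applies equally to a single walker on a line with arbitrary static disorder. It also covers two particles on a lattice of any fixed dimension if their interaction has a fixed finite range.

Neither the logarithm in Result 1(b) nor some restriction on the coins can be avoided [App.~4].

\medskip
\noindent\textbf{Result 3.} \textit{(a) For the interacting walk of Ref.~\cite{Schreiber} with $w=n+1$, every loop needs at least $2\log_2n-O(1)$ round trips, whatever its number of bins and its transmission $T>0$. (b) If the coins may depend freely on both positions and on the step, and $w=n$, then some walks need $\Omega(n)$ round trips for an exact implementation on $O(n^2)$ bins.}
\medskip

We have shown that two-particle interactions do not force an optical simulator to follow the walk step by step. Since the networks realize the mode transformation $\hat U^n$, one setting serves all inputs in the window, including entangled, bosonic and fermionic states of the simulated pair. The same setting also applies to multi-photon light. It remains open whether three interacting particles, or two interacting particles in a disordered external potential, admit a similar compression.

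\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section{Appendix 1: Elementary operations in the loop}

We use four standard constructions. Each acts on $b$ bits of the mode label, and its settings may depend on all other bits. Phase shifts cost nothing, because they can be absorbed into a neighboring round trip. The inverse of a network has the same depth.

(i) The Fourier transform, or its complex conjugate, takes $b$ round trips. Each level of the fast Fourier transform maps pairs of amplitudes $(A,B)$ to $(A+B,e^{i\theta}(A-B))/\sqrt2$, proceeding from the highest bit to the lowest. The output is left in bit-reversed order, which the inverse network undoes.

(ii) The same sequence of bits can map a given mode to any prescribed unit vector. Each round trip splits every occupied mode in two, with the required ratio and phases.

(iii) Any unitary takes $2^b-1$ round trips. The cosine-sine decomposition writes it as two operations on $b-1$ bits with one round trip between them \cite{Mottonen}. A matrix of norm at most one is a block of a unitary on one more bit, so it takes $2^{b+1}-1$ round trips.

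(iv) Any permutation takes $2b-1$ round trips, by a Bene\v{s} network \cite{Benes}.

\section{Appendix 2: Short-range interactions via images}

\textit{Relative motion.} All our networks begin with the transformation
\begin{equation}
\psi_p(r)=L^{-1/2}\sum_{y=0}^{L-1}e^{-ip(y+r/2)}\psi(r,y),
\label{com}
\end{equation}
where $p=0,2\pi/L,\dots,2\pi(L-1)/L$, and end with its inverse. Treating $y$ as periodic causes no error, since the walk never leaves $0\le y<L$. For each $p$ we obtain a walk $W$ in the coordinate $r\in\mathbb Z$. All values of $p$ are processed in parallel, so we drop this index. We may assume $R<L$, as larger separations are never reached.

Let $W_0$ be the walk with coin $C_\infty$ everywhere. It acts on plane waves $\lambda^r$, with $\lambda=e^{ik}$, as the matrix $D(\lambda)C_\infty$. In the coin order $++,+-,-+,--$,
\begin{equation}
D(\lambda)=e^{-ip/2}\,\mathrm{diag}(e^{-ip/2},\lambda^{-1},\lambda,e^{ip/2}).
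\end{equation}
We call the $d=2R+1$ sites $|q|\le R$ the \emph{core}. Any other site is written $(s,j)$, meaning $r=s(R+1+j)$ with $s=\pm1$ and $j\ge0$. Matrix elements between sites are $4\times4$ matrices. The operator norm is $\|\cdot\|$ and the Frobenius norm is $\|\cdot\|_F$.

\medskip
\textit{The scattered wave.} We claim that there are $8\times8$ matrices $h_m$ with
\begin{equation}
(W^n-W_0^n)(s,j;s',j')=h^{ss'}_{j+j'} .
\label{hankel}
\end{equation}
For small $|z|$ let $G=(1-zW)^{-1}$ and $G_0=(1-zW_0)^{-1}$. The elements $G_0(r-r')$ are the Fourier coefficients of $[1-zD(\lambda)C_\infty]^{-1}$.

In the matrix $1-zD(\lambda)C_\infty$, the powers $\lambda$ and $\lambda^{-1}$ each occur in one row only. Its determinant and cofactors therefore contain only $\lambda^{-1}$, $1$ and $\lambda$. Exchanging the two coins maps $D(\lambda)$ to $D(\lambda^{-1})$ and fixes $C_\infty$. Hence the determinant is $\alpha_0+\alpha_1(\lambda+\lambda^{-1})$, where $\alpha_0\to1$ and $\alpha_1\to0$ as $z\to0$.

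The reciprocal of this expression is proportional to $\sum_m\mu^{|m|}\lambda^m$, where $\mu(z)$ is the small root of $\alpha_1\mu^2+\alpha_0\mu+\alpha_1=0$ and $\mu^0=1$. By Cramer's rule, $G_0(r)=\sum_{i=-1}^1A_i(z)\mu^{|r+i|}$ for some matrices $A_i$. It follows that
\begin{equation}
G_0\big(\pm(m+j)\big)=\mu^jG_0(\pm m),\qquad m\ge1,\ j\ge0 .
\label{decay}
\end{equation}

Write $W=W_0(1+\Gamma)$, where $\Gamma$ is supported on the core. Applying the resolvent identity twice gives
\begin{equation}
G-G_0=(G_0-1)\,\Theta\,G_0,\quad \Theta=\Gamma+z\Gamma GW_0\Gamma .
\end{equation}
For $r,r'$ outside the core, the matrix element of the right side is $\sum_{q,q'}G_0(r-q)\Theta(q,q')G_0(q'-r')$, with $q,q'$ in the core. By Eq.~(\ref{decay}) this is $\mu^{j+j'}$ times a matrix that depends only on $s$, $s'$ and $z$. Taking the coefficient of $z^n$ proves Eq.~(\ref{hankel}).

We need two further properties. First, $h_m=0$ for $m\ge n$, because a path through the core takes at least $j+j'+2$ steps. Second, the infinite matrix $(h_{j+j'})_{j,j'\ge0}$ has norm at most 2, because it is a block of a difference of two unitaries.

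\medskip
\textit{A bounded mask for the scattered wave.} The matrix version of Nehari's theorem \cite{Nehari} states the following. If a block Hankel matrix $(h_{j+j'})_{j,j'\ge0}$ has norm at most $c$, there is a matrix function $f$ with $\|f(k)\|\le c$ almost everywhere whose coefficients $f_m=\int e^{ikm}f(k)\,dk/2\pi$ equal $h_m$ for all $m\ge0$.

Take $c=2$, and let $\phi$ be the convolution of $f$ with the de la Vall\'ee Poussin-type kernel
\begin{equation}
\sum_m\tau_me^{-ikm}=\frac1n\sum_{a=0}^{2n-2}e^{-ika}\sum_{a'=0}^{n-1}e^{ika'} .
\end{equation}
By the Cauchy-Schwarz inequality, the mean modulus of the kernel is at most $\sqrt{(2n-1)n}/n<\sqrt2$. Thus $\|\phi(k)\|\le2\sqrt2$.

We have $\tau_m=1$ for $0\le m<n$ and $\tau_m=0$ for $m\le-n$. The coefficients $\tau_mf_m$ of $\phi$ therefore equal $h_m$ for $m\ge0$ and vanish for $|m|\ge n$. From now on let $N=2L$, and let $k$ run over the $N$ multiples of $2\pi/N$ in $[0,2\pi)$. Sampling identifies coefficients modulo $N$, so
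\begin{equation}
\frac1N\sum_ke^{ikm}\phi(k)=h_m,\qquad 0\le m\le N-n .
\label{sample}
\end{equation}
Inputs have $|r'|<w$ and outputs have $-L\le r<L$. Hence $j+j'\le L+w-2\le N-n$, and Eq.~(\ref{sample}) covers every element we need. Likewise
\begin{equation}
\frac1N\sum_ke^{ik(r-r')}[D(e^{ik})C_\infty]^n=W_0^n(r,r'),
\label{free}
\end{equation}
because shifting $r-r'$ by a nonzero multiple of $N$ gives a distance of at least $L-w+1>n$.

\medskip
\textit{The network.} Transitions out of and into the core are described by the matrices $g(k)$ and $g'(k)$ with blocks
\begin{align}
g_{sq}(k)&=N^{-1/2}\sum_{j=0}^{N-1}e^{-ikj}\,W^n(s,j;q),\nonumber\\
g'_{qs}(k)&=N^{-1/2}\sum_{j=0}^{N-1}e^{-ikj}\,W^n(q;s,j).
\end{align}
The core has $4d$ modes, so unitarity and Parseval's identity give $\sum_k(\|g\|_F^2+\|g'\|_F^2)\le8d$. Choose $b_k\ge0$ with
\begin{equation}
\sum_kb_k^2=1,\qquad 8d\,b_k^2\ge\|g(k)\|_F^2+\|g'(k)\|_F^2 .
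\end{equation}
Suppose that a single mode can be spread over the momenta $k$ with amplitudes $a_k$ satisfying $|a_k|^2\ge b_k^2/\kappa$. We will obtain $\kappa=1$ in the loop and $\kappa=8$ in Fourier optics.

We use $d+3$ channels: a free channel $\mathrm f$, one for each side $s$, and one for each core site $q$. Light outside the core goes to $\mathrm f$ with amplitude $\sqrt{1/5}$ and to the channel of its side with amplitude $\sqrt{4/5}$. Light at a core site goes to the channel of that site. The channels are then transformed so that the combined map $E_+$ is
\begin{align}
(E_\pm\psi)_{\mathrm f}(k)&=\sqrt{\tfrac{1}{5N}}\sum_{|r|>R}e^{-ikr}\psi(r),\nonumber\\
(E_\pm\psi)_s(k)&=\sqrt{\tfrac{4}{5N}}\sum_je^{\pm ikj}\psi(s,j),\nonumber\\
(E_\pm\psi)_q(k)&=a_k\,\psi(q).
\end{align}
These formulas also define $E_-$. Since $j=sr-R-1$, the second line is a Fourier transform in $r$, or its conjugate, followed by a phase.

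At each $k$ define a matrix $\mathcal M(k)$ on channels and coins, whose nonzero blocks are
\begin{gather}
\mathcal M_{\mathrm{ff}}=5[D(e^{ik})C_\infty]^n,\qquad
\mathcal M_{ss'}=\tfrac54\phi^{ss'}(k),\nonumber\\
\mathcal M_{sq}=\sqrt{\tfrac54}\,\frac{g_{sq}(k)}{a_k},\qquad
\mathcal M_{qs}=\sqrt{\tfrac54}\,\frac{g'_{qs}(k)}{a_k^*},\nonumber\\
\mathcal M_{qq'}=\frac{W^n(q,q')}{\sum_{k'}|a_{k'}|^2},
\end{gather}
with $0/0=0$. On inputs with $|r'|<w$,
\begin{equation}
E_-^\dagger\mathcal ME_+=W^n .
\end{equation}
Between two sites outside the core, this follows by adding Eqs.~(\ref{sample}) and (\ref{free}) and using Eq.~(\ref{hankel}). If exactly one site is in the core, it is Fourier inversion of $g$ or $g'$. If both are, it is immediate.

The free channel is a direct summand of $\mathcal M$, of norm 5. The remainder is a $2\times2$ block matrix with respect to sides and core. Its squared norm is at most the sum of the squared norms of the four blocks. Therefore
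\begin{equation}
\|\mathcal M(k)\|^2\le\max\{25,\ \tfrac{25}2+10\kappa d+\kappa^2\}.
\end{equation}
This is at most $25+20R$ for $\kappa=1$ and at most $157+160R$ for $\kappa=8$. With the values of $T$ in Result 1, $\sqrt T\mathcal M$ thus has norm at most one and is a passive operation.

\medskip
\textit{Implementation in the loop.} The channel label takes $\beta=\lceil\log_2(d+3)\rceil$ bits. Equation~(\ref{com}) costs $\ell$ round trips by (i), and splitting into channels costs $\beta$ by (ii). The next $\ell+1$ round trips perform (i) in the free and side channels, and simultaneously (ii) in the core channels with $a_k=b_k$. The operation $\sqrt T\mathcal M$ acts on $\beta+2$ bits and needs one extra bit. Including the inverse stages, the total is
\begin{equation}
2(2\ell+1+\beta)+2^{\beta+3}-1
\end{equation}
round trips on $2^{\beta+4}L^2$ bins. For $R=0$ we have $\beta=2$. This proves Result 1(b).

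\medskip
\textit{Implementation in Fourier optics.} In each core channel, one Fourier stage spreads the light uniformly over $r$. A mask removes the known phases and multiplies by a function $F(r)$ with $|F|\le1$. A second Fourier stage then gives $a_k=\langle Fe^{-ikr}\rangle$, where the brackets denote the mean over the $N$ sites.

We find $F$ by Nazarov's variational argument \cite{Nazarov}. Let $v(r)=\sum_k\zeta_kb_ke^{ikr}$, with signs $\zeta_k=\pm1$ chosen to maximize $\langle\sqrt{1+|v|^2}\rangle$. Set $F=v/\sqrt{1+|v|^2}$. For a fixed $k$ and $0\le t\le1$, put
\begin{equation}
v_t=v-2t\zeta_kb_ke^{ikr},\qquad \Phi(t)=\big\langle\sqrt{1+|v_t|^2}\big\rangle .
\end{equation}
Then $\Phi'(0)\ge-2b_k|a_k|$. Since $\langle|v_t|^2\rangle\le1$, Jensen's inequality gives
\begin{equation}
\Phi''(t)\ge4b_k^2\big\langle(1+|v_t|^2)^{-3/2}\big\rangle\ge4b_k^2/\sqrt8 .
\end{equation}
The value $t=1$ flips one sign, so maximality implies
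\begin{equation}
0\ge\Phi(1)-\Phi(0)\ge-2b_k|a_k|+2b_k^2/\sqrt8 .
\end{equation}
Hence $|a_k|^2\ge b_k^2/8$, which is $\kappa=8$.

The light passes a Fourier stage in $y$, the splitting mask, a Fourier stage on the core channels, the mask $F$, and a Fourier stage on all channels. It then meets the mask $\sqrt T\mathcal M$, followed by the adjoint sequence for $E_-$. These are six Fourier stages and five masks on $4(d+3)$ beams, which proves Result 1(a).

\medskip
\textit{Unit transmission.} We use oblivious amplitude amplification \cite{OAA}. Choose the smallest odd $\nu$ such that $\theta=\pi/(2\nu)$ satisfies $\sin\theta\le\sqrt T$, and replace $\sqrt T\mathcal M$ by $\sin\theta\,\mathcal M$. Keep all discarded light in auxiliary modes, so that the part of the network between the two transforms in $y$ is a unitary $V$.

Let $P'$ project on the signal modes, and let $P$ project on those with $|r|<w$. Then $P'VP=\sin\theta\,W^nP$, and $W^nP$ is an isometry on the range of $P$. For a unit vector $\psi=P\psi$, define $\chi$ and $\psi^\perp$ by
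\begin{align}
V\psi&=\sin\theta\,W^n\psi+\cos\theta\,\chi,\nonumber\\
V\psi^\perp&=\cos\theta\,W^n\psi-\sin\theta\,\chi .
\end{align}
Here $P'\chi=0$. The isometry property gives $PV^\dagger W^n\psi=\sin\theta\,\psi$. It follows that $PV^\dagger\chi=\cos\theta\,\psi$ and $P\psi^\perp=0$.

Consequently $V(2P-1)V^\dagger(1-2P')$ rotates the plane spanned by $\chi$ and $W^n\psi$ by the angle $2\theta$. Applying it $(\nu-1)/2$ times to $V\psi$ gives exactly $W^n\psi$. This uses $V$ or $V^\dagger$ a total of $\nu$ times, and the two reflections are only phase shifts.

For $R=0$ we have $\nu=9$ in the loop, which gives $2\ell+9(2\ell+37)=20\ell+333$ round trips. In Fourier optics $\nu=21$, which gives $2+21\cdot4=86$ stages. In general $\nu=O(\sqrt{R+1})$. This completes the proof of Result 1.

\section{Appendix 3: Interactions of arbitrary range}

We first show how a network follows the eigenmodes through a rank-one change.

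\medskip
\noindent\textbf{Lemma.} \textit{Let $\Lambda$ be a diagonal unitary on $M=2^b\ge2$ modes, let $\Xi$ be a unitary with $\mathrm{rank}(\Xi-1)\le1$, and let $0<\delta<1$. There are a diagonal unitary $\Lambda'$ and a network $\tilde K$ of $O(b\log^2(M/\delta))$ round trips with $\|\Xi\Lambda-\tilde K\Lambda'\tilde K^\dagger\|\le\delta$. The sequence of bits used depends only on $M$ and $\delta$.}
\medskip

\textit{Separating the eigenvalues.} Place a grid of angular spacing $\gamma=2\pi/\lceil8\pi M/\delta\rceil$ on the unit circle. Move each eigenvalue of $\Lambda$ in turn to the nearest unoccupied grid point. This changes $\Lambda$ by at most $M\gamma\le\delta/4$. We continue with the modified $\Lambda$, and use (iv) to put its eigenvalues $\lambda_i=e^{i\omega_i}$ in cyclic order.

Diagonalize $\Xi\Lambda=K\Lambda'K^\dagger$ exactly. Write $\Xi=1+(e^{i\vartheta}-1)\ket v\bra v$ with $v$ a unit vector. If $\Xi\ne1$ and all $v_i\neq0$, the new eigenvalues $e^{i\omega}$ solve
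\begin{equation}
\sum_i|v_i|^2\cot\frac{\omega-\omega_i}2=\cot\frac\vartheta2 ,
\end{equation}
which has one root between any two consecutive $\omega_i$. By continuity we can in all cases label the new eigenvalues so that $\lambda'_j$ lies on the closed arc from $\lambda_j$ to $\lambda_{j+1}$. Moreover $\Lambda K-K\Lambda'=(1-\Xi)\Lambda K$ has rank at most one, so
\begin{equation}
(\lambda_i-\lambda_j')K_{ij}=e_ie'_j
\label{cauchy}
\end{equation}
for some vectors $e$ and $e'$.

\medskip
\textit{Low rank of the off-diagonal blocks.} Let $I=\{i_0,\dots,i_1\}$ be a proper interval of indices, and let $K[I,I^c]$ be the block with rows in $I$ and columns outside $I$. The open arc from $\lambda_{i_0}$ to $\lambda_{i_1+1}$ contains no $\lambda'_j$ with $j\notin I$. It contains all $\lambda_i$ with $i_0<i\le i_1$, at angular distance at least $\gamma$ from its ends.

Cut this arc at its midpoint. Cover those $\lambda_i$ by $O(\log(1/\gamma))$ subarcs, on each of which the distance to the nearer end lies between some $t$ and $3t/2$. If $\lambda_i$ lies on a subarc with center $\lambda_c$, then $|\lambda_i-\lambda_c|\le t/4$, whereas $|\lambda'_j-\lambda_c|\ge2t/\pi$ for $j\notin I$. The series
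\begin{equation}
\frac1{\lambda_i-\lambda'_j}=-\sum_{m\ge0}\frac{(\lambda_i-\lambda_c)^m}{(\lambda'_j-\lambda_c)^{m+1}}
\end{equation}
therefore has ratio below $1/2$. Its first $m_0$ terms have rank at most $m_0$ on that subarc, and relative error at most $2^{-m_0}$ in every entry.

Keep the row $i_0$ exactly. By Eq.~(\ref{cauchy}), $K[I,I^c]$ is then within $2^{-m_0}\|K\|_F=2^{-m_0}\sqrt M$ of a matrix of rank $1+O(m_0\log(1/\gamma))$. Set $\xi=\delta/(8M^{3/2})$. We conclude that there is a power of two $\rho=O(\log^2(M/\delta))$ such that every $K[I,I^c]$ is within $\xi$ of a matrix of rank at most $\rho$.

\medskip
\textit{From low rank to a network.} If $M\le2\rho$, we implement $K$ by (iii). Otherwise we decouple modes level by level, as in hierarchical matrix factorizations and in the compression of free-fermion states \cite{ULV}.

At level $j=1,\dots,\log_2(M/\rho)$, divide the indices into consecutive intervals of length $2^j\rho$. In each interval $I$, the \emph{active} set $A$ consists of the first $\rho$ indices of each half. Rotate the rows and the columns in $A$ so that the current block $K[A,A]$ becomes the diagonal matrix of its singular values. Put the $\rho$ largest values in the second half of $A$, and call these indices a \emph{retired} group. Later levels do not act on them.

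We show by induction that the values retired at level $j$ satisfy
\begin{equation}
\sigma^2\ge1-4^j\xi^2 .
\label{retire}
\end{equation}
The current matrix is always unitary, and the diagonal block of a retired group never changes. Hence the columns of a group retired at level $i<j$ have norm at most $2^i\xi$ outside that block. The set $I\setminus A$ consists of $2^{j-i}$ such groups for each $i<j$, so
\begin{equation}
\|K[A,I\setminus A]\|^2\le\sum_{i=1}^{j-1}2^{j-i}4^i\xi^2=(4^j-2^{j+1})\xi^2 .
\end{equation}
No earlier rotation mixes $I$ with $I^c$, so $K[A,I^c]$ is still within $\xi$ of rank $\rho$. It therefore has norm at most $\xi$ on a space of row vectors of dimension $|A|-\rho=\rho$. On this space $K[A,A^c]$ has squared norm at most $4^j\xi^2$, and unitarity gives Eq.~(\ref{retire}). At the last level $I^c$ is empty, so the bound holds for all $2\rho$ singular values.

Let $Y$ and $Z$ collect the row and column rotations, so that the final matrix is $Y^\dagger KZ$. Its diagonal entries are real and at least $1-M^2\xi^2$. Hence
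\begin{equation}
\|Y^\dagger KZ-1\|_F^2=2\,\mathrm{Tr}(1-Y^\dagger KZ)\le2M^3\xi^2 .
\end{equation}
Thus $\tilde K=YZ^\dagger$ is within $\delta/4$ of $K$. Including the initial change of $\Lambda$, the total error is at most $\delta/4+2(\delta/4)<\delta$.

Each rotation acts on the lowest $\log_2\rho$ bits and on the bit that distinguishes the two halves of $I$. By (iii) a level costs $O(\rho)$ round trips, and there are at most $b$ levels. This proves the lemma.

\medskip
\textit{Assembling the walk.} After Eq.~(\ref{com}), close the sites $-L\le r<L$ into a ring. To \emph{cut} the bond between $r$ and $r+1$, follow each step by an exchange of the modes $\ket{r+1,+-}$ and $\ket{r,-+}$. This returns all light that has crossed the bond. The exchange differs from the identity by a matrix of rank one, and exchanges at different bonds commute. We leave the bond between $L-1$ and $-L$ cut throughout, since no admissible input crosses it within $n$ steps.

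With all bonds cut, the walk is a direct sum of $4\times4$ matrices, which three round trips diagonalize. We restore the bonds in $\ell+1$ rounds, each of which joins neighboring blocks in pairs. Suppose that before a round the walk on a pair of blocks is approximated by $Q\Lambda Q^\dagger$, where $Q$ is a network. Restoring the bond multiplies the walk by an exchange $X$, and
\begin{equation}
XQ\Lambda Q^\dagger=Q\,(\Xi\Lambda)\,Q^\dagger,\qquad \Xi=Q^\dagger XQ .
\end{equation}
The lemma replaces $Q$ by $Q\tilde K$ and $\Lambda$ by $\Lambda'$, and adds at most $\delta$ to the error. All pairs of blocks and all values of $p$ share the same round trips.

At the end $\|W-Q\Lambda Q^\dagger\|\le(\ell+1)\delta$. Since both operators are unitary,
\begin{equation}
\|W^n-Q\Lambda^nQ^\dagger\|\le n(\ell+1)\delta .
\end{equation}
The factor $\Lambda^n$ is a phase shift. Taking $\delta=\varepsilon/[n(\ell+1)]$ gives $O(\ell^2\log^2(L/\varepsilon))$ round trips, which proves Result 2. A single walker with static coins has the same bond structure, so the argument applies to it unchanged.

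Finally, consider two particles in a higher fixed dimension, with one two-sided coin per particle and axis. Apply Eq.~(\ref{com}) along each axis. Fourier transforms and one operation on the coins diagonalize the free relative walk $W_0$. For an interaction of fixed finite range, the unitary $WW_0^\dagger$ differs from the identity by a matrix of bounded rank. It is therefore a product of a bounded number of factors of the type $\Xi$. Applying the lemma to each gives $O(\ell\log^2(L/\varepsilon))$ round trips.

\section{Appendix 4: Lower bounds and limitations}

For Result 3(a), start in a single mode with $(u_1,u_2)=(n,0)$. The contact coin is not encountered during $n$ steps, so the output is a product of two free Hadamard walks. Within distance $n/2$ of its starting point, such a walk has probability $O(1/n)$ per site, and the total probability there is bounded below by a positive constant for large $n$ \cite{Nayak}. The output therefore occupies $\Omega(n^2)$ modes. A round trip at most doubles the number of occupied modes, which gives the bound. The same argument applies if a sufficiently small constant error is allowed.

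For Result 3(b), fix $c_2=-1$ and let the coins act on the first particle only. Then $u_2$ is conserved. For each of its $n$ values, the first particle traverses $n$ layers of a rectangular mesh of freely chosen $U(2)$ operations. Such a mesh realizes any unitary on $n$ adjacent modes \cite{Clements}, so the evolutions contain a manifold of dimension $n^3$. A loop with $m$ round trips on $M$ bins has finitely many bit sequences. For each, the operator it performs depends smoothly on $2mM+1$ real parameters, including $T$. Thus $2mM+1\ge n^3$, and $M=O(n^2)$ implies $m=\Omega(n)$.

Our results have several practical limits. The settings come from a classical calculation of the walk, as they do in Refs.~\cite{DiColandrea,Ammendola}. We claim a reduction of optical depth and no computational speed-up. The settings also depend on $n$, so intermediate times require separate runs.

The constants have not been optimized. For $w=1$, Result 1(b) uses fewer than $n$ round trips for all $n\ge66$, but it offers no gain at the step numbers of Ref.~\cite{Schreiber}. Result 2 is an asymptotic statement.

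Equation~(\ref{power}) counts a fixed insertion loss per round trip. It omits attenuation in the delay lines, which grows with the length of the pulse train, and any growth of the switching loss with the number of delays. The latter can be avoided by unrolling the loop into a cascade with one fixed delay per stage. The Fourier-optical network needs no delay lines, but its masks must resolve of order $n^2$ sites.

\end{document}
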